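# A short proof of the existence of perfect Clifford divisors on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polarized K3 surface of positive, non-general Clifford index lies in rational normal scrolls defined by its free Clifford divisors. Johnsen and Knutsen proved that the divisor can be chosen so that the singular locus of the scroll is spanned by the base points of a pencil and the images of certain contracted curves. We give a short proof, which shows that any free Clifford divisor of maximal self-intersection will do.

## 1. Introduction

Let $S$ be a complex K3 surface and $L$ a base point free line bundle with $L^2=2g-2>0$. Write $\varphi:S\to\mathbf P^g$ for the associated morphism and $S'$ for its image. Green and Lazarsfeld [G-L] showed that the smooth curves in $|L|$ share one Clifford index $c$. When $c<\lfloor\frac{g-1}{2}\rfloor$, this index comes from a decomposition $L\sim D+F$ with $D.F=c+2$. One can take $D$ to be a *free Clifford divisor* (Definition 3.3), and a pencil $\{D_\lambda\}\subseteq|D|$ then places $S'$ in a rational normal scroll $\mathcal T$.

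Johnsen and Knutsen based their classification of projective models of genus at most 10 on these scrolls. Their main theorem [J-K, Thm. 5.7, with Prop. 5.5] says that for $c>0$ there is a *perfect* choice of $D$. For such a choice, $\operatorname{Sing}\mathcal T$ is spanned by an explicit finite scheme $Z_\lambda\subset D_\lambda$, has a prescribed dimension, and meets $S'$ only in the support of $Z_\lambda$.

Their proof, the only one we know of, fills most of Sections 5 and 6 of [J-K]. It studies secant spaces of $S'$ through a Reider-type theorem obtained from rank two bundles, with separate arguments for a general case and for the special cases (Q), (E0) and (E1). A further case, (E2), and one of the three assertions are left to the reader. The divisor is selected by two conditions, (C6) and (C7), whose use requires another case analysis.

We prove the whole statement (Theorem 4.4) from three observations. Let $F_0$ be the moving part of $F$, and put $A=F_0-D$.

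1. The preimage of $\operatorname{Sing}\mathcal T$ in $S$ is the union of the base loci of the pencil and of $|F|$. This determines how $\operatorname{Sing}\mathcal T$ meets $S'$.
2. The scheme $Z_\lambda$ is a complete intersection on $S$. Its Koszul complex gives the dimension of its span, and shows that the span has codimension $h^1(A)$ in $\operatorname{Sing}\mathcal T$.
3. If an effective $A$ is not numerically connected, adding its smaller part to $D$ gives a Clifford divisor of larger degree. This yields $h^1(A)=0$ when $D^2$ is maximal.

No secant analysis is needed, and the special cases are treated together, as the single case $A\sim0$.

We use no result of [J-K], but we owe several ideas to it. The divisor $A$, the role of $h^1(A)$, and the plan of combining numerical connectedness with a maximality condition all come from [J-K, §6]. There the maximality is with respect to inclusion; we use the degree instead. Lemmas 3.4 and 3.5(ii) and Propositions 4.1 and 4.2 have counterparts in [J-K, §§2, 3, 5, 6], and we prove them directly. Arguments close to Lemma 3.4, and an exact sequence related to our Koszul complex, occur in [Kn2, §2]. The Cayley–Bacharach property used in the special cases is classical [G-H].

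Section 2 recalls the scroll of a pencil, and Section 3 constructs free Clifford divisors. In Section 4 we state three propositions and deduce the theorem from them. The propositions are proved in Section 5.

### 1.1. Notation and conventions

Throughout we assume
$$0<c<\Big\lfloor\frac{g-1}{2}\Big\rfloor,\qquad\text{so that}\qquad L^2\ge 4c+4 .$$
We write $M\ge N$ if $h^0(M-N)>0$, and $M>N$ if moreover $M\not\sim N$. The linear span of a subscheme $X\subseteq\mathbf P^g$ is $\langle X\rangle$, and $\mathbf P^{-1}=\emptyset$.

By Riemann–Roch and Serre duality, $\chi(M)=\frac12M^2+2$ and $h^2(M)=h^0(-M)$. In particular $h^0(M)\ge2$ whenever $M^2\ge0$ and $M.L>0$. By the Hodge index theorem, a nonzero class $B$ with $B.L=0$ has $B^2<0$. We also need the following standard results.

**Proposition 1.1** ([SD, Prop. 2.6, Cor. 3.2]). *Let $M>0$ have no fixed components. Then $|M|$ is base point free, and one of the following holds:*

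- *$M^2>0$, $h^1(M)=0$, and the general member of $|M|$ is smooth and irreducible;*
- *$M\sim rE$ for a smooth elliptic curve $E$ and some $r\ge1$, with $h^0(M)=r+1$ and $h^1(M)=r-1$.*

**Proposition 1.2** ([SD, Thm. 6.1], [Ar, Thm. 4]). *For $c>0$, the surface $S'$ is normal with at most rational double points, and $\varphi:S\to S'$ is its minimal resolution. The contracted curves are the irreducible curves of $L$-degree zero, and they are smooth and rational. The scheme-theoretic fibre over a singular point is an effective divisor $\gamma$, the fundamental cycle, with $\gamma^2=-2$.*

**Proposition 1.3** ([Ra, Lemma 3]). *Let $B$ be a nonzero effective divisor on $S$ such that $B_1.B_2>0$ whenever $B=B_1+B_2$ with $B_1,B_2$ effective and nonzero. Then $h^0(\mathcal O_B)=1$, and hence $h^1(B)=h^1(-B)=0$.*

## 2. The scroll of a pencil

Let $L\sim D+F$ with $h^0(D),h^0(F)\ge2$. Let $W\subseteq H^0(D)$ be a two-dimensional subspace, defining a pencil $\{D_\lambda\}$. The linear spaces $\langle\varphi(D_\lambda)\rangle$ sweep out a variety $\mathcal T\supseteq S'$.

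**Proposition 2.1** ([Sc, §§1–2], [E-H]). *The variety $\mathcal T$ is a rational normal scroll of degree $h^0(F)$, defined by the $2\times2$ minors of the matrix of linear forms given by $W\otimes H^0(F)\to H^0(L)$. Its singular locus $V$ is the linear space where all entries of this matrix vanish. Thus the linear forms vanishing on $V$ are*
$$W\cdot H^0(F)\subseteq H^0(L).$$

The description of $V$ is visible in the normal form of the matrix. For a scroll of type $(e_1,\dots,e_d)$, the entries are the coordinates belonging to the positive $e_i$. They cut out the vertex, and $\mathcal T$ is a cone with this vertex over a smooth scroll of degree at least two.

## 3. Free Clifford divisors

For $M\in\operatorname{Pic}S$ put $q(M)=M.(L-M)$, and let
$$\mathcal A=\{M : h^0(M)\ge2,\ h^0(L-M)\ge2\},\qquad \mathcal A^0=\{M\in\mathcal A : q(M)=c+2\}.$$
Both sets are stable under $M\mapsto L-M$. For $M\in\mathcal A^0$ we have $M^2=M.L-c-2$, so the degree and the self-intersection determine each other.

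As in [J-K], the starting point is the following form of the Green–Lazarsfeld theorem.

**Theorem 3.1** ([G-L]; in this form [Kn1, Lemma 8.3]). *If $c<\lfloor\frac{g-1}{2}\rfloor$, there is a smooth curve $M\subset S$ with $0\le M^2\le c+2$ and $q(M)=c+2$.*

**Lemma 3.2.** *The set $\mathcal A^0$ is nonempty, and $q\ge c+2$ on $\mathcal A$.*

*Proof.* For $M$ as in Theorem 3.1, the even number $(L-M)^2=L^2-2(c+2)-M^2$ is at least $c-2$, hence nonnegative. So $M$ and $L-M$ have nonnegative square and positive degree, and $M\in\mathcal A^0$.

Now let $M\in\mathcal A$ and let $C\in|L|$ be smooth. The sections of $M$ and of $L-M$ restrict injectively to $C$, and $\omega_C\simeq L|_C$. So $M|_C$ contributes to the Clifford index, and
$$c\le M.L-2h^0(M)+2\le q(M)-2. \qquad\square$$

**Definition 3.3** ([J-K, Def. 3.6]). A class $D$, with $F:=L-D$, is a *free Clifford divisor* if:

- (C1) $D.F=c+2$;
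- (C2) $D.L\le F.L$, and in case of equality either $L\sim2D$ or $h^0(2D-L)=0$;
- (C3) $h^1(D)=h^1(F)=0$;
- (C4) the fixed part $\Delta$ of $|F|$ satisfies $L.\Delta=0$;
- (C5) $|D|$ is base point free, with smooth irreducible general member.

Such a $D$ lies in $\mathcal A^0$, since $F^2\ge D^2\ge0$ and both classes have positive degree.

**Lemma 3.4.** *Let $M\in\mathcal A^0$ have moving part $M_0$. Then $M_0\in\mathcal A^0$, $M_0.L=M.L$, $M_0^2=M^2$ and $h^1(M_0)=h^1(M)=0$. Moreover $|M_0|$ is base point free, with smooth irreducible general member.*

*Proof.* Clearly $M_0\in\mathcal A$. Suppose $M_0\sim rE$ as in Proposition 1.1. Then $E\in\mathcal A$, so $E.L\ge c+2$. Also $M^2\le2h^0(M)-4=2r-2$. Hence
$$c+2=M.L-M^2\ge r(c+2)-(2r-2)=rc+2,$$
and $r=1$ because $c>0$.

So in all cases $h^1(M_0)=0$, and the last assertion holds. From $h^0(M_0)=h^0(M)$ we get $M_0^2=M^2+2h^1(M)$. Therefore
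$$c+2\le q(M_0)=c+2-L.(M-M_0)-2h^1(M),$$
which forces $L.(M-M_0)=h^1(M)=0$. $\square$

**Lemma 3.5.** *Let $M,N\in\mathcal A^0$ with $M\le N$.*

(i) *If $N$ is nef and $M\not\sim N$, then $M.L<N.L$.*

(ii) *If $N-M\sim B_1+B_2$ with $B_1,B_2\ge0$ and $B_1.B_2\le0$, then $M+B_1$ and $M+B_2$ lie in $\mathcal A^0$.*

*Proof.* (i) Put $B=N-M>0$ and suppose $B.L=0$. Then $M$ and $N$ have the same degree, hence the same square. But $M^2=N^2-2N.B+B^2<N^2$.

(ii) Both classes lie between $M$ and $N$, so they belong to $\mathcal A$. Since $q$ is quadratic,
$$q(M+B_1)+q(M+B_2)=q(M)+q(N)+2B_1.B_2\le2(c+2).$$
By Lemma 3.2, both terms on the left equal $c+2$. $\square$

**Proposition 3.6.** *If $M\in\mathcal A^0$ and $2M.L\le L^2$, then the moving part $D$ of $M$ is a free Clifford divisor with $D.L=M.L$. In particular, free Clifford divisors exist.*

*Proof.* Lemma 3.4, applied to $M$ and then to $F=L-D$, gives everything except the second half of (C2). If $D.L=F.L$ and $F\le D$, then $F\sim D$ by Lemma 3.5(i), which gives that half. For existence, take any $M\in\mathcal A^0$ and replace it by $L-M$ if necessary. $\square$

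**Definition 3.7.** A free Clifford divisor $D$ is *maximal* if $D^2$, or equivalently $D.L$, is as large as possible among all free Clifford divisors.

Maximal ones exist, because $2D.L\le L^2$. By Proposition 3.6, a maximal $D$ satisfies
$$M.L\le D.L\quad\text{for all }M\in\mathcal A^0\text{ with }2M.L\le L^2. \tag{1}$$

## 4. The singular locus of the scroll

Let $D$ be any free Clifford divisor. Write $F=L-D\sim F_0+\Delta$, with $F_0$ the moving part and $\Delta$ the fixed part, and put
$$A=F_0-D,\qquad n=D^2,\qquad m=D.\Delta .$$
By Lemma 3.4, the class $F_0$ lies in $\mathcal A^0$, is base point free, and satisfies $F_0^2=F^2$ and $h^1(F_0)=0$.

Fix a pencil $\{D_\lambda\}\subseteq|D|$ whose base locus consists of $n$ distinct points $p_1,\dots,p_n$. A general pencil qualifies, and so do the pencils used in [J-K]. Let $W$, $\mathcal T$ and $V=\operatorname{Sing}\mathcal T$ be as in Section 2. Let $\mathcal D$ be the set of members of the pencil having no contracted component. It contains every irreducible member.

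Let $\Gamma_1,\dots,\Gamma_t$ be the contracted curves with $D.\Gamma_i>0$. Let $m_i$ be the multiplicity of $\Gamma_i$ in $\Delta$, and put $y_i=\varphi(\Gamma_i)$.

The proofs of the next three propositions are given in Section 5.

**Proposition 4.1.**

(i) *Each $\Gamma_i$ satisfies $D.\Gamma_i=1$ and is a component of $\Delta$. Hence $m=\sum m_i$.*

(ii) *Each connected component of $\Delta$ contains exactly one $\Gamma_i$. Hence $\varphi(\Delta)=\{y_1,\dots,y_t\}$.*

(iii) *The morphism $\varphi$ embeds every $D_\lambda\in\mathcal D$.*

We identify $D_\lambda\in\mathcal D$ with its image. It meets $\Gamma_i$ transversally in one point $q_{i,\lambda}$, and misses the other components of $\Delta$. So for $\mu\ne\lambda$, the divisor $D_\mu+\Delta$ cuts out on $D_\lambda$ the divisor
$$Z_\lambda=p_1+\dots+p_n+m_1q_{1,\lambda}+\dots+m_tq_{t,\lambda}. \tag{2}$$
It has length $n+m$ and is supported at smooth points of $D_\lambda$.

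Following [J-K], we single out four types of $D$, which we call *special*. All curves denoted by $\Gamma$ or $\Theta$ are smooth and rational.

- (Q) $L\sim2D$.
- (E0) $L\sim2D+\Gamma_1$, with $D.\Gamma_1=1$.
- (E1) $L\sim2D+\Gamma_1+\Gamma_2$, with $D.\Gamma_1=D.\Gamma_2=1$ and $\Gamma_1.\Gamma_2=0$.
- (E2) $L\sim2D+2\Theta_0+\dots+2\Theta_N+\Theta_{N+1}+\Theta_{N+2}$, with $N\ge0$. Here $D,\Theta_0,\dots,\Theta_N$ form a chain, and $\Theta_{N+1},\Theta_{N+2}$ are attached to $\Theta_N$. Adjacent members have intersection number 1, and all other pairs have intersection number 0.

By (C1), these types have $D^2=c+2,\ c+1,\ c,\ c$ respectively.

**Proposition 4.2.**

(i) *We have $\chi(A)\ge m$, and $h^2(A)=0$ unless $A\sim0$.*

(ii) *We have $A\sim0$ if and only if $D$ is special. In the types (Q), (E0), (E1), (E2) one has $m=0,1,2,2$ respectively.*

(iii) *We have $h^1(L-2D)=m+h^1(A)$, except in the types (E0)–(E2), where $h^1(L-2D)=m-1$.*

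**Proposition 4.3.** *If $D$ is maximal, then $h^1(A)=0$.*

We can now state the theorem of Johnsen and Knutsen, with an explicit choice of divisor.

**Theorem 4.4.** *Assume $0<c<\lfloor\frac{g-1}{2}\rfloor$, and let $D$ be a maximal free Clifford divisor. Then $h^1(L-2D)=D.\Delta$ unless $D$ is of type (E0), (E1) or (E2). Moreover, the following hold for every $D_\lambda\in\mathcal D$.*

(a) *If $D$ is not special, then*
$$V=\langle Z_\lambda\rangle\simeq\mathbf P^{n+m-1}.$$
*If $D$ is special, then $V=\langle Z_\lambda\rangle=\langle Z_\lambda-x\rangle$ for every point $x$ of $Z_\lambda$. This space is a $\mathbf P^{n-2}$ in type (Q), a $\mathbf P^{n-1}$ in type (E0), and a $\mathbf P^n$ in types (E1) and (E2).*

(b) *As a set, $V\cap S'$ is the support of $Z_\lambda$.*

(c) *As schemes, $V\cap D_\lambda=Z_\lambda$.*

The subschemes denoted $Z^i$, $Z_{0,\lambda}$, $Z_{1,\lambda}$, $Z_{2,\lambda}$ in [J-K, Thm. 5.7] are all of the form $Z_\lambda-x$, so (a) covers them.

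*Proof.* Until the last step, $D$ may be any free Clifford divisor. Choose a basis $s,s'$ of $W$ with $D_\lambda=\{s=0\}$, and let $\delta$ be an equation of $\Delta$. By Proposition 2.1, the linear forms vanishing on $V$ are
$$sH^0(F)+s'H^0(F),\qquad\text{where } H^0(F)=\delta H^0(F_0). \tag{3}$$

*Step 1: the intersection with $S'$.* Since $F_0$ is base point free, (3) shows that the scheme $\varphi^{-1}(V)$ is defined by $s\delta=s'\delta=0$. Its support is $\{p_1,\dots,p_n\}\cup\Delta$, so (b) follows from Proposition 4.1(ii). On $D_\lambda$ the equations reduce to $s'\delta=0$, which defines $Z_\lambda$ by (2). This proves (c).

*Step 2: the span of $Z_\lambda$.* The scheme $Z_\lambda$ is the complete intersection $s=s'\delta=0$. Its Koszul complex, twisted by $L$, is
$$0\longrightarrow\mathcal O_S(A)\longrightarrow\mathcal O_S(F)\oplus\mathcal O_S(F_0)\xrightarrow{\ (s,\ s'\delta)\ }L\otimes\mathcal I_{Z_\lambda}\longrightarrow0 .$$
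The middle term has no $H^1$ and no $H^2$, and its global sections map onto the space (3). Therefore
$$H^0(L\otimes\mathcal I_{Z_\lambda})\big/\,W\cdot H^0(F)\simeq H^1(A),\qquad H^1(L\otimes\mathcal I_{Z_\lambda})\simeq H^2(A).$$
As $h^1(L)=0$, these isomorphisms say that
$$\langle Z_\lambda\rangle\text{ has codimension }h^1(A)\text{ in }V,\qquad \dim\langle Z_\lambda\rangle=n+m-1-h^2(A). \tag{4}$$
By Proposition 4.2, this dimension is $n+m-1$ if $D$ is not special. If $D$ is special it is $n+m-2$, which gives the values listed in (a).

*Step 3: removing a point.* Let $D$ be special, so that $F_0\sim D$. By adjunction,
$$L|_{D_\lambda}(-Z_\lambda)\simeq F_0|_{D_\lambda}\simeq\omega,$$
the dualizing sheaf of $D_\lambda$. A point $x$ of $Z_\lambda$ is a smooth point of $D_\lambda$, and duality gives
$$h^1(\omega(x))=h^0(\mathcal O_{D_\lambda}(-x))=h^0(\mathcal O_{D_\lambda})-1=h^1(\omega)-1 .$$
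Since $\chi(\omega(x))=\chi(\omega)+1$, we get $h^0(\omega(x))=h^0(\omega)$. So every section of $L$ vanishing on $Z_\lambda-x$ vanishes on $Z_\lambda$, and $\langle Z_\lambda-x\rangle=\langle Z_\lambda\rangle$.

*Step 4: the choice of $D$.* If $D$ is maximal, then $h^1(A)=0$ by Proposition 4.3. Now (4) gives $V=\langle Z_\lambda\rangle$, which completes (a). Proposition 4.2(iii) gives the value of $h^1(L-2D)$. $\square$

A free Clifford divisor satisfying the conclusions of the theorem is called *perfect* [J-K, Def. 5.9]. Since maximality entered only in Step 4, we have also proved the following.

**Corollary 4.5.** *Assertions (b) and (c) hold for every free Clifford divisor. A free Clifford divisor is perfect if and only if $h^1(A)=0$. In particular, every special one is perfect.*

**Remark 4.6.** The sufficiency of $h^1(A)=0$ is [J-K, Lemma 6.10], outside the types (E1) and (E2). For those two types, [J-K, Rem. 5.8] leaves open whether (b) can fail. The corollary shows that it cannot, which is why we need no analogue of condition (C7).

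## 5. Deferred proofs

*Proof of Proposition 4.1.* We first claim that
$$D.\gamma\le1\quad\text{for every }\gamma>0\text{ with }\gamma^2=-2,\ \gamma.L=0. \tag{5}$$
We may assume $D.\gamma\ge1$. Then $(F-\gamma)^2=F^2+2D.\gamma-2\ge0$ and $(F-\gamma).L>0$, so $D+\gamma\in\mathcal A$. By Lemma 3.2,
$$c+2\le q(D+\gamma)=c+4-2D.\gamma,$$
which proves (5).

(i) By (5), $D.\Gamma_i=1$. Then $F.\Gamma_i=-1$, so $\Gamma_i$ is a component of $\Delta$. The other components of $\Delta$ are contracted too, and so have intersection number zero with $D$.

(ii) Let $B$ be a connected component of $\Delta$, taken with its multiplicities. It lies in one fibre of $\varphi$. Applying (5) to the fundamental cycle of that fibre shows that $B$ contains at most one $\Gamma_i$.

Since $B.(\Delta-B)=0$, Lemma 3.5(ii) for $F_0\le F$ gives $F-B\in\mathcal A^0$. Hence $D+B\in\mathcal A^0$. This class has the same degree as $D$, and so the same square. Thus $2D.B=-B^2>0$, and $B$ contains some $\Gamma_i$.

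(iii) By Proposition 1.2 and (5), $D_\lambda$ meets every scheme-theoretic fibre of $\varphi$ in a scheme of length at most one. A proper morphism with such fibres is a closed embedding. $\square$

*Proof of Proposition 4.2.* Put $R=L-2D\sim A+\Delta$. If $R'\in|R|$ and $D'\in|D|$ is general, then $R'+D'\in|F|$ contains $\Delta$, so $R'$ contains $\Delta$. Also $F_0^2=F^2$ gives $A^2=R^2+2m$. Hence
$$h^0(A)=h^0(R),\qquad\chi(A)=\chi(R)+m. \tag{6}$$

(i) We have $R^2=L^2-4(c+2)\ge-4$, so $\chi(R)\ge0$ and $\chi(A)\ge m$. If $h^2(A)>0$, then $F_0\le D$. Since $F_0.L=F.L\ge D.L$, Lemma 3.5(i) gives $F_0\sim D$.

(ii) If $D$ is special, then $R\ge0$ and $R.L=0$. So $A\ge0$ by (6), and $A.L=0$. Lemma 3.5(i) for $D\le F_0$ gives $A\sim0$. Then $m=D.R$ has the stated values.

Conversely, let $A\sim0$. Then $L\sim2D+\Delta$, and $\sum m_i=m\le\chi(A)=2$. If $\Delta=0$, we have type (Q). Otherwise, call two components of $\Delta$ *neighbours* if they meet. Their intersection number is then 1, by the Hodge index theorem. For a component $\Gamma$ of multiplicity $a$, the equation $L.\Gamma=0$ says:

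> the multiplicities of the neighbours of $\Gamma$ add up to $2a-2D.\Gamma$.

If all $m_i$ equal 1, then no $\Gamma_i$ has a neighbour. By Proposition 4.1(ii), $\Delta=\sum\Gamma_i$, and we have type (E0) or (E1).

Otherwise $t=1$, $m_1=2$ and $\Delta$ is connected. The neighbours of $\Theta_0:=\Gamma_1$ have total multiplicity 2, which leaves two possibilities. Either there are two of multiplicity 1, and these have no further neighbours. Or there is a single one $\Theta_1$, of multiplicity 2, whose remaining neighbours again have total multiplicity 2. In the second case we repeat the argument at $\Theta_1$. The process must end with the first possibility, and we obtain type (E2).

(iii) By (6),
$$h^1(R)=m+h^1(A)-h^2(A)+h^2(R).$$
We have $h^2(R)\le h^2(A)$ because $-R\le-A$. So if $D$ is not special, the last two terms vanish by (i) and (ii). In type (Q) they both equal 1. In types (E0)–(E2) we have $h^1(A)=0$, $h^2(A)=1$ and $h^2(R)=h^0(-\Delta)=0$. $\square$

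*Proof of Proposition 4.3.* There is nothing to prove if $A\sim0$. If $h^0(A)=0$, then Proposition 4.2(i) gives $h^1(A)=-\chi(A)\le0$.

So let $A>0$, and suppose $h^1(A)\ne0$. By Proposition 1.3 we can write $A\sim A_1+A_2$ with $A_1,A_2>0$ and $A_1.A_2\le0$. We may assume $A_1.L\le A_2.L$.

By Lemma 3.5(ii) for $D\le F_0$, both $D+A_1$ and $D+A_2$ lie in $\mathcal A^0$. As $F_0$ is nef, Lemma 3.5(i) for $D+A_2<F_0$ gives $A_1.L>0$. Thus
$$D.L<(D+A_1).L\le\tfrac12(2D+A).L=\tfrac12L^2,$$
which contradicts (1). $\square$
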